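# Four circles and a critical point of the skinning map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster proved that the skinning map of a certain genus-two handlebody with two rank-one cusps is not injective and has a critical point. We give a short proof that needs no machine computation. Along a path of deformations, the boundary group lies in a group generated by four reflections, and the skinning map passes from one side of the ring of four mirrors to the other. Two inclusions between round disks then show that it is not monotone along the path.

## 1. Introduction

Let $M$ be a hyperbolizable pared 3-manifold with incompressible boundary $\Sigma$. Thurston's skinning map $\sigma_M:\mathcal T(\Sigma)\to\mathcal T(\overline\Sigma)$ sends the conformal boundary of a geometrically finite structure on $M$ to the opposite conformal boundary of its quasi-Fuchsian cover. In the absence of rank-one cusps, skinning maps are nonconstant (Dumas–Kent [4]) and finite-to-one (Dumas [3]). Prompted by numerical experiments of Dumas and Kent, Gaster proved the following.

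**Theorem** (Gaster [5, Theorem 1.1]). *There is a pared 3-manifold $M=(H_2,P)$, where $H_2$ is a genus-two handlebody and $P$ consists of two annuli (rank-one cusps), whose skinning map is not injective and has a critical point.*

To my knowledge, Gaster's is the only previous proof. It determines the bending laminations and bending angles along a path of groups, and uses Bonahon's tameness theorem to locate the end of the path. It then describes the skinning image by grafting and compares three quadrilaterals in logarithmic coordinates. That comparison needs uniform estimates for transcendental functions and seven computer-checked inequalities, such as
$$6728^{43}(137+36\sqrt{14})^{46}<25^{46}(43897+225\sqrt{37169})^{43}.$$

**What is new.** We prove the full theorem, for the same manifold, without any of these steps and without using any result of [5]. The manifold, the path, its symmetry, and the plan of showing that the modulus of a quadrilateral is not monotone are Gaster's. The new ingredients are these.

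1. Two identities, each checked on three points, put the boundary group inside an explicit reflection group (§3). This identifies the skinning image and gives the range of parameters we need (§4).
2. Non-monotonicity follows from inclusions between round disks (§5). The numerical input is $97^2<65\cdot147$ and the sign of $3-18t^2-5t^4$ at $t=5/13$.

For reflection groups, the description of skinning as an exchange of two complementary polygons appears in work of Luo and Zhang [6]. Here we apply it to the boundary subgroup alone.

### Standard facts

**(A) The skinning map** [2, 8]. Let $\Gamma$ be a torsion-free geometrically finite Kleinian group whose convex core has connected totally geodesic boundary $\Sigma$. Let $U$ be a component of its domain of discontinuity. Then $U$ is a round disk. Write $U^*$ for the complementary open disk and $H\cong\pi_1\Sigma$ for the stabilizer of $U$.

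An $H$-invariant Beltrami coefficient $\mu$ on $U$ defines a point $[\mu]\in\mathcal T(\Sigma)$. Extend $\mu$ to be $\Gamma$-invariant and zero on the limit set. Let $f$ be the quasiconformal homeomorphism of $\widehat{\mathbb C}$ with this coefficient that fixes $0,1,\infty$. It depends continuously on $\mu$, and it conjugates any (anti)conformal map preserving $\mu$ to an (anti)conformal map. Up to conjugacy, the representation $\gamma\mapsto f\gamma f^{-1}$ of $\Gamma$ depends only on $[\mu]$. The skinning map is the holomorphic map
$$\sigma_M[\mu]=f(U^*)/fHf^{-1},$$
where the surface is marked by $f$. In particular, two points have the same image if some conformal map between their domains $f(U^*)$ intertwines the two actions of $H$.

**(B) Reflection groups.** Let $D_a,D_b,D_c,D_d$ be closed round disks in $\widehat{\mathbb C}$. Suppose that the pairs $(D_a,D_b)$ and $(D_c,D_d)$ are orthogonal, that $(D_b,D_c)$ and $(D_d,D_a)$ are externally tangent, and that the other two pairs are disjoint. By Poincaré's polyhedron theorem [7, IV.H], the reflections in their boundary circles generate a discrete group with presentation
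$$\langle a,b,c,d\mid a^2,\ b^2,\ c^2,\ d^2,\ (ab)^2,\ (cd)^2\rangle .$$
The complement of the four disks consists of two quadrilaterals. The domain of discontinuity has two components, both invariant, and each has one of these quadrilaterals as a fundamental region.

**(C) Moduli** [1, Ch. I]. A Jordan quadrilateral with sides labelled $a,b,c,d$ in cyclic order is conformally a rectangle $[0,\lambda]\times[0,1]$ whose $b$- and $d$-sides are vertical. Call an arc in the quadrilateral a *crossing* if it joins an interior point of the $d$-side to an interior point of the $b$-side and otherwise avoids the boundary. The *modulus* $\lambda$ is the extremal length of the family of crossings. Hence, if every crossing of $Q$ contains a crossing of $Q'$, then $\lambda(Q)\ge\lambda(Q')$. By Radó's theorem [9, §2.3], the modulus is continuous under uniform convergence of the parametrized boundary curve and its vertices.

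## 2. The manifold

For $t>0$ put
$$\psi(z)=\frac{it}{\bar z},\qquad e(z)=-it+\frac{(1-it)^2}{z+it}.$$
We add a subscript $t$ when needed. The map $\psi$ exchanges $0$ and $\infty$, cycles $1\mapsto it\mapsto-1\mapsto-it\mapsto1$, and satisfies $\psi^2(z)=-z$. The map $e$ is the Möbius involution that fixes $-1$ and exchanges $\infty$ and $-it$. Define
$$B=\psi^2e,\qquad A=\psi^{-1}B\psi,\qquad g=\psi B^{-1}=\psi e\psi^2 .$$
Then
$$B:(\infty,-1,-it)\mapsto(it,1,\infty),\qquad A:(0,it,-1)\mapsto(1,-it,0),\qquad g:(\infty,1)\mapsto(1,-it).$$
Since $\psi A\psi^{-1}=B$ and $\psi B\psi^{-1}=A^{-1}$, the map $\psi$ normalizes $\langle A,B\rangle$.

For the rest of this section take $t=1$. Put $\Gamma=\langle A,B\rangle$ and $G=\langle\psi,e\rangle=\Gamma\langle\psi\rangle$.

Let $\mathcal O\subset\mathbb H^3$ be the regular ideal octahedron with vertices $0,\infty,\pm1,\pm i$. Its dihedral angles are right angles. Colour its faces as a checkerboard, with $F=(\infty,-1,-i)$ black and $\Delta=(\infty,1,-i)$ white. The symmetry $\psi$ cyclically permutes the four faces of each colour, and $e$ is a half-turn about an altitude of $F$. Thus $B$ and $A$ pair the four black faces.

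The vertices fall into two cycles, $\{\infty,i,-i\}$ and $\{0,1,-1\}$. The pairings match up the six symmetric horoballs at the vertices that touch along the edges, so the gluing is complete. The white faces meet at angles $\pi/2+\pi/2$. The result is therefore a finite-volume hyperbolic manifold $N$ with totally geodesic boundary. It is the convex core of $\mathbb H^3/\Gamma$, and its universal cover $\bigcup_{\gamma\in\Gamma}\gamma\mathcal O$ is bounded by disjoint planes tiled by white triangles.

Removing small cusp neighbourhoods from $N$ leaves an orientable manifold obtained from a ball by identifying two pairs of disjoint disks. This is a genus-two handlebody $H_2$. The six vertex squares form two annuli, whose union we call $P$. Our pared manifold is $M=(H_2,P)$. Its boundary $\Sigma\cong\partial N$ is incompressible because it is totally geodesic.

The group $G$ acts simply transitively on the white triangles. The triangles $e\Delta$, $g\Delta$ and $g^{-1}\Delta$ are the neighbours of $\Delta$ across its edges $(\infty,-i)$, $(1,-i)$ and $(\infty,1)$. Hence the stabilizer in $G$ of the plane containing $\Delta$ is
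$$K_1=\langle e,g\rangle .$$
Since $g\in\psi\Gamma$, we have $G=\Gamma K_1$. So $\Gamma$ is transitive on the boundary planes, and $\Sigma$ is connected. It consists of four ideal triangles and has four punctures, so it is a four-punctured sphere.

In (A) we take $U=\{x+iy:x-y>1\}$, the half-plane cut off by the plane of $\Delta$. Then $H=K_1\cap\Gamma$. The domain of discontinuity of $K_1$ is $U\sqcup U^*$, and $-1\in U^*$.

## 3. Four circles

Now let $t>0$ be arbitrary, and put $K_t=\langle e_t,g_t\rangle$. Set
$$u=\tfrac12(t+t^{-1}),\qquad v=B(it)=1+iu,\qquad j(z)=1-\frac{2iu}{z-1}.$$
The involution $j$ exchanges $\infty$ with $1$, and $-1$ with $v$.

Let $a$ be the reflection in the line through $-1$ and $-it$. Let $d$ be the reflection in the parallel line through $v$. Both lines have direction $1-it$, so
$$a(1)=1-\frac{4it}{1+it},\qquad d(1)=1+\frac{2iu}{1+it}.$$
Define two more reflections by $b=jdj$ and $c=jaj$, and let $R_t=\langle a,b,c,d\rangle$.

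**Lemma 1.** *We have $g=jd$ and $e=ab$.*

*Proof.* Note that $g(v)=\psi(it)=-1$. So the anti-Möbius maps $g$ and $jd$ both send $(\infty,v,1)$ to $(1,-1,-it)$, and they are equal.

The mirror of $b$ passes through $j(\infty)=1$ and $j(v)=-1$, and its centre is $b(\infty)=jd(1)=-it$. Hence the Möbius map $ab$ fixes $-1$ and exchanges $\infty$ and $-it$, so it equals $e$. ∎

It follows that $K_t$ is generated by $g=jd$ and $eg=aj$, and that
$$j\text{ conjugates each of }g\text{ and }eg\text{ to its inverse.}\tag{1}$$
Thus $K_t$ and $R_t$ both have index at most two in $\langle K_t,j\rangle=\langle R_t,j\rangle$.

The mirror of $c$ passes through $1$ and $v$, and its centre is
$$ja(1)=1+\frac u{2t}(1+it)=v+\frac u{2t}(1-it).$$
So the mirror of $c$ is centred on that of $d$, just as the mirror of $b$ is centred on that of $a$. The mirrors of $b$ and $c$ are externally tangent at $1$, because $1$ lies on the segment between their centres.

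We use two coordinates, $z=x+iy$ and
$$w=\frac{(1+it)(z+1)}{2t+u}.$$
In the coordinate $w$, the points $-1$ and $v$ become $0$ and $\delta+i$, and the two centres become $r$ and $\delta+s+i$, where
$$\delta=\frac{t(3-t^2)}{1+5t^2},\qquad r=\frac{2t(1+t^2)}{1+5t^2},\qquad s=\frac{1+t^2}{2t}\cdot\frac{1+t^2}{1+5t^2}.$$
These satisfy $2r=\delta+t$ and $\delta+2s=1/t$. The four mirrors therefore bound the following closed disks.

| Disk | In the coordinate $z$ | In the coordinate $w$ |
|---|---|---|
| $D_a$ | $x+1+y/t\le0$ | $\operatorname{Im}w\le0$ |
| $D_b$ | $x^2+y^2-1+2ty\le0$ | disk with diameter $[0,\ \delta+t]$ |
| $D_c$ | $(1-x)^2+y(y-u)+u(1-x)/t\le0$ | disk with diameter $i+[\delta,\ 1/t]$ |
| $D_d$ | $u-y+t(1-x)\le0$ | $\operatorname{Im}w\ge1$ |

In the coordinate $w$ we see a horizontal strip of height one, blocked by two tangent half-disks. One has radius $r$ and stands on the lower edge. The other has radius $s$ and hangs from the upper edge. The hypotheses of (B) hold exactly when $r<1$ and $s<1$.

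For $0<t\le1$ we have $r\le4t/(1+5t^2)<1$. Both factors of $s$ decrease on $(0,1]$, and
$$s(5/13)=\frac{97}{65}\cdot\frac{97}{147}=\frac{9409}{9555}<1.$$
So we may fix an open interval $I\supset[5/13,1]$ on which $r<1$ and $s<1$.

For $t\in I$, let $Q_t^-$ and $Q_t^+$ be the left and right components of the strip minus the disks. Let $\lambda^-(t)$ and $\lambda^+(t)$ be their moduli. These are continuous functions on $I$ by (C). The vertices of $Q_t^-$ are $z=\infty,-1,1,v$.

The map $j$ exchanges opposite mirrors, and hence opposite disks. It also exchanges the right-angled vertices $-1$ and $v$ of $Q_t^-$. So it preserves each of $Q_t^-$ and $Q_t^+$.

The commensurable groups $K_t$ and $R_t$ have the same domain of discontinuity. By (B), it has two components $\Omega_t^\pm$, tiled by the $R_t$-translates of $Q_t^\pm$. The right-angled vertex $-1$ lies in $\Omega_t^-$. In particular, $\Omega_1^+=U$ and $\Omega_1^-=U^*$.

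## 4. The skinning map along a path

**Lemma 2.** *There is a continuous injective path $t\mapsto X_t$ from $I$ to $\mathcal T(\Sigma)$ such that*
$$\lambda^-(t)=\lambda^-(t')\quad\Longrightarrow\quad\sigma_M(X_t)=\sigma_M(X_{t'}).$$

*Proof.* **Step 1: stretching $Q_1^+$.** For $k>0$, map $Q_1^+$ conformally to its rectangle and then stretch horizontally to modulus $k$. Let $\mu_k$ be the Beltrami coefficient of this map. It is invariant under $j_1$, which acts on the rectangle as a half-turn.

Extend $\mu_k$ to $U$ by the reflections of $R_1$. The extension is invariant under $\langle R_1,j_1\rangle$, which contains the stabilizer $K_1$ of $U$ in $G$. So its $\Gamma$-invariant extension to the sphere is $G$-invariant. Let $f=f_k$ be the normalized solution from (A).

The map $f\psi_1f^{-1}$ is anti-Möbius, has order four, and exchanges $0$ and $\infty$. It is therefore $z\mapsto it/\bar z$ for a nonzero real number
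$$t=\tau(k):=f_k(i)/i.$$
The function $\tau$ is continuous and $\tau(\lambda^+(1))=1$, so $\tau>0$. Following the $\psi$-orbit of $1$ gives $f(-1)=-1$ and $f(-i)=-it$. Consequently
$$f\psi_1f^{-1}=\psi_t,\qquad fe_1f^{-1}=e_t.\tag{2}$$

**Step 2: if $t=\tau(k)$ lies in $I$, then $\lambda^+(t)=k$.** By (2), $f$ conjugates $K_1$ to $K_t$. Since it fixes $-1$, we have
$$f(U^*)=\Omega_t^-,\qquad f(U)=\Omega_t^+.\tag{3}$$
Both $fj_1f^{-1}$ and $j_t$ are conformal automorphisms of $\Omega_t^+$. By (1), they induce the same automorphism of $K_t$. The domain $\Omega_t^+$ is conformally a disk, and a non-elementary Fuchsian group has trivial centralizer. So the two maps agree on $\Omega_t^+$.

Now $a=egj$, $d=jg$, $b=jdj$ and $c=jaj$. Hence $f|_U$ conjugates $a_1,b_1,c_1,d_1$ to $a_t,b_t,c_t,d_t$. It therefore carries the tile $Q_1^+$ bounded by the first four mirrors onto the tile $Q_t^+$ bounded by the second four, respecting the labels of the sides. Its Beltrami coefficient there is $\mu_k$, so $\lambda^+(t)=k$.

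**Step 3: every $t\in I$ occurs.** Let $S=I\cap\tau((0,\infty))$. This set contains $1$. By Step 2, $\tau$ is injective on the open set $\tau^{-1}(I)$. A continuous injective real function on an open subset of $\mathbb R$ has open image, so $S$ is open. Again by Step 2,
$$S=\{t\in I:\tau(\lambda^+(t))=t\},$$
so $S$ is closed in $I$. Thus $S=I$.

Define $X_t=[\mu_{\lambda^+(t)}]$. This path is continuous. By (2), the representation belonging to $X_t$ sends $B_1$ to $B_t$. Since $|\operatorname{tr}^2B_t|=4t^2/(1+t^2)$ determines $t$, the path is injective.

**Step 4: the skinning image.** Suppose $\lambda^-(t)=\lambda^-(t')$. Then there is a conformal map $Q_t^-\to Q_{t'}^-$ respecting the labels of the sides. By (B) and Schwarz reflection, it extends to a conformal map $\Omega_t^-\to\Omega_{t'}^-$ that intertwines the corresponding reflections.

Every element of $H$ preserves orientation, so it is a word in $e$ and $g^{\pm1}$ with an even number of letters $g^{\pm1}$. Substitute $e=ab$ and $g=jd$, and cancel the letters $j$ using $jaj=c$ and $jdj=b$. This gives a word in $a,b,c,d$ that does not depend on $t$. Our conformal map therefore intertwines the two actions of $H$. By (3) and (A), $\sigma_M(X_t)=\sigma_M(X_{t'})$. ∎

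## 5. Two comparisons

**Lemma 3.** *The function $\lambda^-$ is neither strictly increasing nor strictly decreasing on $I$.*

*Proof.* **It is not strictly increasing.** We use the coordinate $w$. The derivative
$$\delta'(t)=\frac{3-18t^2-5t^4}{(1+5t^2)^2}$$
is positive at $t=5/13$, since there $t^2<3/20$. Take $t=5/13$ and a slightly larger $t'\in I$, so that $\delta(t)<\delta(t')$. The table shows that $D_a$ and $D_d$ are the same for both parameters, while
$$D_b(t)\subset D_b(t'),\qquad D_c(t')\subset D_c(t).$$

A crossing of $Q_t^-$ starts on the ray $i+(-\infty,\delta(t))$, which is part of the $d$-side of $Q_{t'}^-$. It avoids $D_a$ and $D_c(t')$, and it ends in $D_b(t')$. Stopped when it first meets $D_b(t')$, it is a crossing of $Q_{t'}^-$. By (C),
$$\lambda^-(t)\ge\lambda^-(t').$$

**It is not strictly decreasing.** We use the coordinate $z$. The broken line $[-1,1]\cup[1,v]$ lies in $D_b\cup D_c$ and cuts the strip in two. The part containing $Q_t^-$ is the intersection of the strip with the quadrant
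$$W=\{x\le1,\ y\ge0\}.$$
Hence, for every $t\in I$,
$$Q_t^-=W\setminus(D_a\cup D_b\cup D_c\cup D_d).$$

Choose $t<1$ so close to $1$ that $t$ and $t'=1/t$ both lie in $I$. These two parameters have the same value of $u$. On $W$ we have $y\ge0$ and $1-x\ge0$. The four inequalities in the table therefore show that, within $W$,
$$D_a(t)\subset D_a(t'),\quad D_c(t)\subset D_c(t'),\quad D_b(t')\subset D_b(t),\quad D_d(t')\subset D_d(t).$$

So a crossing of $Q_{t'}^-$ runs inside $W$ from $D_d(t)$ to $D_b(t)$ and avoids $D_a(t)\cup D_c(t)$. A minimal subarc from $D_d(t)$ to $D_b(t)$ is a crossing of $Q_t^-$. By (C),
$$\lambda^-(t')\ge\lambda^-(t).\qquad ∎$$

## 6. Proof of the theorem

A continuous, locally injective real function on an interval is strictly monotone. By Lemma 3, there is therefore a point $t_*\in I$ every neighbourhood of which contains parameters $t\ne t'$ with $\lambda^-(t)=\lambda^-(t')$.

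By Lemma 2, every neighbourhood of $X_{t_*}$ in $\mathcal T(\Sigma)$ contains two distinct points with the same image under $\sigma_M$. Thus $\sigma_M$ is not injective. By the inverse function theorem, $X_{t_*}$ is a critical point of $\sigma_M$. ∎
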